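\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sPoA}{\mathrm{sPoA}}
\newcommand{\aex}{\alpha_{\mathrm{ex}}}
\newcommand{\adyn}{\alpha_{\mathrm{dyn}}}

\begin{document}

\title{Approximate and Sequential Equilibria of Customer Attraction Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a customer attraction game, each agent picks a topic, and each customer is divided among the interested agents in proportion to their weights. For weights at most $w$, Deng, Gan, Li, Li and Qi proved that an $O(\log w)$-approximate pure Nash equilibrium always exists, while a $(2-\epsilon)$-approximate one may not. We improve both bounds. The factor $(1+o(1))\ln w/\ln\ln w$ suffices, and it is asymptotically the exact threshold for the convergence of improvement dynamics. No constant suffices for existence: the factor $\Omega((\log w/\log\log w)^{1/4})$ is necessary. For the sequential game with $m$ unit-weight agents, we disprove the conjecture that the price of anarchy is at most $2$ and determine its true value. It is $(1+o(1))m/\ln m$ for a common strategy space and $(1/4+o(1))m$ for arbitrary strategy spaces.
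\end{abstract}

\section{Introduction}

A content provider who picks a topic competes with everyone whose audience overlaps with hers. Deng, Gan, Li, Li and Qi~\cite{DGLLQ} model this competition as the customer attraction game (CAG). A topic is a set of customers, and a customer who is attracted by several agents is shared in proportion to their weights. The agents choose either simultaneously or one after another.

Their analysis leaves a gap in each setting. In the static game with weights at most $w$, they prove that an $O(\log w)$-approximate pure Nash equilibrium (PNE) exists, and they rule out every factor below $2$. In the sequential game with $m$ unit-weight agents, they show that the sequential price of anarchy (sPoA) is $3/2$ for $m=2$ and at least $2-1/m$ in general. They conjecture that it never exceeds $2$. Two questions arise. Can weighted agents always be stabilized within a constant factor? Is sequential play always efficient within a constant factor? We answer both in the negative.

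\subsection{Main Results}

(1) In the static game, every sequence of moves that each improve the mover's utility by more than a factor $(1+o(1))\ln w/\ln\ln w$ is finite. Hence an approximate PNE with this factor exists (Theorem~\ref{thm:upper}). For convergence the factor is optimal, including its leading constant (Theorem~\ref{thm:cycle}). In particular, no potential function can do asymptotically better.

(2) There are static games with no $\alpha$-approximate PNE for $\alpha=\Omega((\log w/\log\log w)^{1/4})$ (Theorem~\ref{thm:nonexist}). The threshold for existence therefore lies between two fixed powers of $\log w$. We do not determine the exponent.

(3) The sPoA of the symmetric game is $(1+o(1))m/\ln m$, and it exceeds $2$ for $m=400$ (Theorem~\ref{thm:sym}). With unit weights and arbitrary strategy spaces, it is $(1/4+o(1))m$ (Theorem~\ref{thm:gen}).

The main technical ideas are as follows.

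(1) In the static game, the upper bound replaces the logarithmic potential by a small power of the load. The nonexistence proof uses a game of musical chairs on a binary tree. One heavy agent who takes a leaf forces the choice of an agent on every level, and the small side effects of these choices add up until they drive her away.

(2) In the sequential game, a few indifferent agents at the end can reward or punish a few earlier ones. We amplify this weak threat until almost all followers are willing to crowd onto the topic of any deviator.

\subsection{Related Work}

The closest work is~\cite{DGLLQ}, whose bounds are the best we know for both problems. Unweighted CAGs are closely related to the market sharing games of Goemans et al.~\cite{GLMT}. They are valid utility games in the sense of Vetta~\cite{V}, so their static price of anarchy is at most $2$.

For weighted \emph{cost} sharing, Chen and Roughgarden~\cite{CR} obtain $O(\log w)$-approximate equilibria from a logarithmic potential, and they show that $o(\log w/\log\log w)$-approximate equilibria need not exist. In their games agents benefit from sharing a resource, whereas in a CAG they suffer from it, and we know no reduction between the two. Approximate potentials are developed further in~\cite{HKS,GP}, and nonexistence for increasing costs is studied in~\cite{CGGPW}. We follow the approximate potential method. We also scale each agent's utility by her own factor, as in the weighted potentials of Monderer and Shapley~\cite{MS}.

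The sPoA was introduced by Paes Leme, Syrgkanis and Tardos~\cite{PST}. It is $2$ for set packing games, where items cannot be shared~\cite{JU}. Correa et al.~\cite{CJKU} show that it is unbounded for symmetric network routing with affine costs. Our sequential constructions enforce behavior by choosing among the equilibria of a final phase. This idea comes from the work of Beno\^{\i}t and Krishna on finitely repeated games~\cite{BK}.

\subsection{Roadmap}
Section~\ref{sec:model} fixes notation. Section~\ref{sec:static} treats the static game and Section~\ref{sec:seq} the sequential game. Section~\ref{sec:end} lists what remains open.

\section{Model and Preliminaries}\label{sec:model}

An instance has a finite set $N$ of nodes with positive integer values $v_j$, and $m$ agents. Agent $i$ has a positive integer weight $w_i$ and a strategy space $\mathcal S_i\subseteq 2^N$, whose members are called topics. In a profile $\vec S=(S_1,\dots,S_m)$, agent $i$ \emph{attracts} the nodes of $S_i$. Loads and utilities are
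\[
c(j,\vec S)=\sum_{i:\,j\in S_i}w_i,\qquad U_i(\vec S)=\sum_{j\in S_i}\frac{w_i}{c(j,\vec S)}\,v_j .
\]
The social welfare $\SW(\vec S)=\sum_iU_i(\vec S)$ equals the total value of the attracted nodes, and $\OPT$ is its maximum. We allow positive rational values in constructions, since all values can be scaled by a common factor. An instance is \emph{symmetric} if all weights and values are $1$ and all strategy spaces coincide.

\begin{definition}
A move of agent $i$ from $S_i$ to $S_i'$ is $\alpha$-improving if $U_i(S_i',\vec S_{-i})>\alpha U_i(\vec S)$. A profile with no such move is an $\alpha$-approximate PNE.
\end{definition}

Fix an integer $w\ge2$ and consider all instances with weights at most $w$. Let $\aex(w)$ be the infimum of the $\alpha\ge1$ for which each of them has an $\alpha$-approximate PNE. Let $\adyn(w)$ be the infimum of the $\alpha\ge 1$ for which none of them has an infinite sequence of $\alpha$-improving moves. Clearly $\aex(w)\le\adyn(w)$. We define $\beta=\beta(w)>1$ by
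\[
\beta^{\beta}=w,\qquad\text{so that}\qquad \beta=(1+o(1))\frac{\ln w}{\ln\ln w}.
\]

In the sequential game the agents move once each, in a fixed order, and see all earlier choices. A \emph{history} is a sequence of choices of the first few agents. A subgame perfect equilibrium (SPE) prescribes a choice after every history, so that no agent can gain after any history by a different choice. An \emph{SPE outcome} after a history is the sequence of choices produced by some SPE of the remaining game.

\begin{definition}
$\sPoA(m)$ is the supremum of $\OPT/\SW(\vec S)$ over all instances with $m$ agents of weight $1$ and all their SPE outcomes $\vec S$. The same supremum over symmetric instances is $\sPoA_{\mathrm{sym}}(m)$.
\end{definition}

\section{The Asymmetric Static Game}\label{sec:static}

We begin with the upper bound.

\begin{theorem}\label{thm:upper}
Let $w\ge2$ and $\alpha=\frac{w}{w-1}\beta(w)$. In every instance with weights at most $w$, every sequence of $\alpha$-improving moves is finite. In particular, an $\alpha$-approximate PNE exists.
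\end{theorem}

\begin{proof}
Put $\epsilon=1/\beta\in(0,1)$, so that $w^\epsilon=\beta$. Define
\[
\psi(c)=\int_0^c\frac{\min\{t,w\}^{\epsilon}}{t}\,dt,\qquad \Psi(\vec S)=\sum_{j\in N}v_j\,\psi(c(j,\vec S)).
\]
Let $1\le x\le w$ and $y\ge0$, and write $s=x/(x+y)$ and $\Delta=\psi(x+y)-\psi(y)$. We claim that
\begin{equation}\label{eq:sandwich}
x^\epsilon s\le\Delta\le\alpha\, x^\epsilon s .
\end{equation}
The integrand is decreasing, so $\Delta\ge s\min\{x+y,w\}^\epsilon\ge x^\epsilon s$. For the second inequality there are two cases.

(a) If $s\le1/w$, then $\Delta\le w^\epsilon x/y=\beta s/(1-s)\le\alpha s\le\alpha x^\epsilon s$.

(b) If $s\ge1/w$, we bound the integrand by $t^{\epsilon-1}$ and obtain
\[
\frac{\Delta}{x^\epsilon s}\le g(s):=s^{-1-\epsilon}\,\frac{1-(1-s)^\epsilon}{\epsilon}=\sum_{k\ge0}a_ks^{k-\epsilon},
\quad a_k=\frac1{k+1}\prod_{l=1}^k\frac{l-\epsilon}{l}.
\]
All $a_k$ lie in $(0,1]$. Hence $g$ is a convex function of $\ln s$, and its maximum on $[1/w,1]$ is attained at an endpoint. We have $g(1)=\beta\le\alpha$ and $g(1/w)\le w^\epsilon/(1-1/w)=\alpha$. This proves~\eqref{eq:sandwich}.

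Now let agent $i$ move from $S_i$ to $S_i'$. Apply~\eqref{eq:sandwich} with $x=w_i$ and with $y$ the load of the other agents, using the lower bound on the nodes of $S_i'$ and the upper bound on the nodes of $S_i$. This gives
\[
\Psi(S_i',\vec S_{-i})-\Psi(\vec S)\ge w_i^\epsilon\big(U_i(S_i',\vec S_{-i})-\alpha U_i(\vec S)\big).
\]
So every $\alpha$-improving move increases $\Psi$, and there are only finitely many profiles. \qed
\end{proof}

Every $\alpha$-approximate PNE has welfare at least $\OPT/(1+\alpha)$~\cite{DGLLQ}. The equilibrium of Theorem~\ref{thm:upper} therefore also approximates the optimal welfare within $O(\log w/\log\log w)$.

Next we show that the convergence statement is asymptotically optimal.

\begin{theorem}\label{thm:cycle}
$\adyn(w)=(1+o(1))\ln w/\ln\ln w$ as $w\to\infty$.
\end{theorem}

We describe cycles one node at a time. A \emph{word} is a sequence of weights $x_1,\dots,x_\ell$, together with an integer background load $b\ge0$ and a positive rational value $v$. It represents a node that agents of these weights enter in this order and then leave in the same order. The shares of the $k$-th agent on entry and on exit are
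\[
\mathrm{in}_k=\frac{x_k}{b+x_1+\dots+x_k},\qquad \mathrm{out}_k=\frac{x_k}{b+x_k+\dots+x_\ell}.
\]
Given a finite family of words, the \emph{balance} of a weight $x$ is the sum of $v(\mathrm{in}_k-\alpha\,\mathrm{out}_k)$ over all words and all positions $k$ with $x_k=x$.

\begin{lemma}\label{lem:words}
Suppose that every weight occurring in a finite family of words has positive balance. Then some instance has a cycle of $\alpha$-improving moves, and each weight in this instance occurs in a word or is a background load.
\end{lemma}

\begin{proof}
Let $n$ exceed the length of every word. For each word $L$ and each $t\in\mathbb Z_{2n}$, create a node $(L,t)$ with the value of $L$. If $L$ has background load $b>0$, add an agent of weight $b$ whose only topic is this node. For each occurring weight $x$ and each $t\in\mathbb Z_{2n}$, let
\[
S_{x,t}=\{(L,t-k):\ \text{the $k$-th weight of $L$ is $x$}\}.
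\]
For each $p\in\mathbb Z_n$, create an agent $(x,p)$ of weight $x$. Her two topics are the sets $S_{x,t}$ with $t\equiv p\pmod n$.

Consider the following periodic schedule. At each integer time $t$, the agents $(x,t\bmod n)$ switch one after another from $S_{x,t-n}$ to $S_{x,t}$. If $L$ has length $\ell$, the node $(L,t)$ is entered at times $t+1,\dots,t+\ell$ and left at times $t+n+1,\dots,t+n+\ell$. At each of these times exactly one agent enters or leaves it, and the weights appear in the order of $L$. Since $\ell<n$, the two phases do not overlap, also modulo $2n$. A mover of weight $x$ therefore has utility $\sum v\,\mathrm{out}_k$ before her move and $\sum v\,\mathrm{in}_k$ after it, where the sums range over all occurrences of $x$. Her balance is positive, so the move is $\alpha$-improving. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cycle}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, let $\alpha$ be a large integer and set
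\[
\gamma=1/\lceil\ln\alpha\rceil,\qquad h=\lceil e^{\gamma\alpha+2}\rceil,\qquad \rho=2\alpha h.
\]
Let $K$ be the least integer with $(1+\gamma)^{K-1}\ge4\alpha\ln(1+4\alpha)/\gamma$, and let $W=\rho^K$. We use two kinds of words.

(a) For $s=1,\dots,K$, the word $L_s$ has background load $0$. It consists of $h$ copies of each of $1,\rho,\dots,\rho^{s-1}$ in increasing order, followed by one $\rho^s$. Its value is $v_s$, where $v_K=1$ and $v_s=\gamma(v_{s+1}+\dots+v_K)$ for $s<K$. Thus $v_1+\dots+v_K=(1+\gamma)^{K-1}$.

Fix $t<s$. The weights before the first $\rho^t$ sum to at most $\rho^t$. So the entry shares of the copies of $\rho^t$ sum to at least $\sum_{k=1}^h\frac1{k+1}\ge\ln h-1$. Their exit shares sum to at most $h/\rho=1/(2\alpha)$. Hence $L_s$ contributes more than $\gamma\alpha v_s$ to the balance of $\rho^t$. It contributes more than $-\alpha v_s$ to the balance of $\rho^s$.

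(b) The last word has background load $W$ and value $4\alpha$. It consists of one $W$ followed by $4\alpha W$ ones. The weight $W$ has entry share $1/2$ and exit share less than $1/(4\alpha)$, so its balance gains more than $\alpha$. The exit shares of the ones sum to at most $\ln(1+4\alpha)$, so the balance of $1$ loses at most $4\alpha^2\ln(1+4\alpha)$.

Adding up, the balance of $W$ exceeds $\alpha-\alpha v_K=0$. For $0<t<K$, the balance of $\rho^t$ exceeds $\gamma\alpha\sum_{s>t}v_s-\alpha v_t=0$. The balance of $1$ exceeds $\gamma\alpha(1+\gamma)^{K-1}-4\alpha^2\ln(1+4\alpha)\ge0$. By Lemma~\ref{lem:words}, $\adyn(W)\ge\alpha$.

Finally, $K=(1+o(1))\gamma^{-1}\ln\alpha$ and $\ln\rho=(1+o(1))\gamma\alpha$, so $\ln W=(1+o(1))\alpha\ln\alpha$. For fixed $\delta\in(0,1)$ and large $w$, the choice $\alpha=\lfloor(1-\delta)\beta(w)\rfloor$ therefore gives $W\le w$. \qed
\end{proof}

A game with an improvement cycle may still have an equilibrium elsewhere. To exclude all profiles we need a different construction.

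\begin{theorem}\label{thm:nonexist}
For every integer $a\ge2$ there is an instance with maximum weight $(16a^3)^{128a^4+1}$ that has no $a$-approximate PNE. Consequently,
\[
\aex(w)=\Omega\big((\log w/\log\log w)^{1/4}\big).
\]
\end{theorem}

\begin{proof}
Set
\[
K=128a^4,\quad M=16a^3,\quad W=M^{K+1},\quad Y=4aW,\quad P=\frac1{4a},\quad R=\frac1{32a^3}.
\]
Take the complete binary tree of depth $K$, with the root at depth $0$. Each leaf is a node of value $1$. For each non-root vertex $y$, create a \emph{prize} node $z_y$ of value $R$, and a set $H_y$ of $Y$ \emph{home} nodes of value $P/Y$ each. There are three kinds of agents.
\begin{itemize}
\item Each internal vertex $u$ is a \emph{tree agent} of weight $M^{\mathrm{depth}(u)+1}$. She has one topic for each leaf $\sigma$ below $u$, namely $\{\sigma\}\cup H_y$, where $y$ is the child of $u$ whose subtree does not contain $\sigma$. We say that she then \emph{points to} the other child and \emph{away from} $y$.
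\item Each home node in $H_y$ has its own \emph{light agent} of weight $1$. She attracts either that home node alone or $z_y$ alone.
\item The \emph{pursuer} has weight $W$ and one topic for each leaf $\sigma$. It consists of $\sigma$ and the $K$ prizes $z_y$ on the path from the root to $\sigma$.
\end{itemize}
Intuitively, the pursuer wants to follow the pointers, but her arrival at a leaf reverses every pointer on her path. Suppose that an $a$-approximate PNE is given, and let $\sigma$ be the pursuer's leaf.

\emph{Step 1: no two agents share a leaf.}
Let $u$ be a tree agent with $2^h$ leaves below her. The other agents who can attract these leaves fall into two groups. The first consists of the $2^h-2$ tree agents strictly below $u$ and the pursuer, each at least $M$ times as heavy as $u$. The second consists of the proper ancestors of $u$, whose total weight is less than that of $u$. Some leaf below $u$ is attracted by nobody in the first group, so $u$ can obtain at least $1/2$. If she shared her leaf with a heavier agent, her utility would be less than $1/M+P<1/(2a)$, which is impossible. Any two agents who can share a leaf have different weights, and the lighter one is a tree agent. This proves the step.

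\emph{Step 2: every tree agent on the path to $\sigma$ points away from that path.}
Let $y$ be a child of $u$ on this path, and let the subtree of $y$ have $2^h$ leaves, where $h\ge0$. Its $2^h-1$ tree agents and the pursuer attract distinct leaves of the subtree, and so they attract all of them. By Step 1, $u$ points away from $y$.

\emph{Step 3: the pointers control the prizes.}
Let $y$ be a child of $u$. If $u$ points away from $y$, she attracts $H_y$. A light agent at her home in $H_y$ then obtains less than $P/(YM)=1/(64a^4Y)$. At $z_y$ she would obtain at least $R/(Y+W)>1/(64a^3Y)$. Hence all $Y$ light agents of $H_y$ attract $z_y$.

If $u$ points to $y$, each of these light agents can obtain $P/Y=2aR/W$ at home. If $W$ or more of them attracted $z_y$, each of those would obtain at most $R/W$. Hence fewer than $W$ of them attract $z_y$.

\emph{Step 4: the pursuer deviates.}
Note that $KR=4a$. By Steps 2 and 3, her utility is at most $1+KR\cdot W/(W+Y)<2$. Let $\tau$ be the leaf reached by following the pointers from the root. By Step 3, the topic of $\tau$ gives her more than half of each of its prizes, and so more than $KR/2=2a$. This move is $a$-improving, a contradiction.

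Since $\ln W=O(a^4\ln a)$, we can take $a=\Omega(\beta(w)^{1/4})$ while keeping $W\le w$. \qed
\end{proof}

\section{The Sequential Game}\label{sec:seq}

All weights in this section are $1$. Both upper bounds come from one lemma.

\begin{lemma}\label{lem:dev}
Fix an SPE outcome with welfare $\SW$, and call a node vacant if nobody attracts it in this outcome. For the agent with $r$ followers, let $g_r$ be the largest total value of the vacant nodes in one of her topics. Put $G_r=g_0+\dots+g_r$. Then this agent has utility at least $g_r^2/G_r$, where $0/0=0$. Moreover, $\OPT\le\SW+G_{m-1}$.
\end{lemma}

\begin{proof}
Assume $g_r>0$, and let the agent deviate to a topic whose set $X$ of vacant nodes has value $g_r$. No predecessor attracts a node of $X$. Whatever the agent with $r'<r$ followers now does, she attracts at most $g_{r'}$ of the value of $X$. The resulting loads $c_j$ thus satisfy $\sum_{j\in X}v_jc_j\le G_r$. By the Cauchy--Schwarz inequality, the deviator obtains at least $\sum_{j\in X}v_j/c_j\ge g_r^2/G_r$.

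An optimal profile attracts non-vacant nodes of value at most $\SW$ and vacant nodes of value at most $G_{m-1}$. This gives the second claim. \qed
\end{proof}

For the lower bounds we use two simple tools. The first is the standard way of assembling an SPE. We say that an agent can be \emph{held to} $x$ after a history ending with her move if some SPE outcome after that history gives her at most $x$.

\begin{lemma}\label{lem:path}
Fix a history and a sequence of choices for the remaining agents. Suppose that each of these agents, after any deviation from the sequence, can be held to her utility in the sequence. Then the sequence is an SPE outcome after the history.
\end{lemma}

\begin{proof}
The subgames that follow the possible first deviations are disjoint. In each of them, play an SPE that holds the deviator to her utility in the sequence. \qed
\end{proof}

The second tool is a way of crowding a set $X$ of unit-value nodes. Several agents \emph{cover $X$ cyclically} if they take consecutive runs of nodes in a fixed cyclic order of $X$, each run of length at most $|X|$. If the runs have total length $y>0$, each node lies in $\lfloor y/|X|\rfloor$ or $\lceil y/|X|\rceil$ of them. Hence
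\begin{equation}\label{eq:cover}
\text{any further agent obtains at most } |X|^2/y \text{ from } X.
\end{equation}
Both constructions have a large \emph{pool} of unit-value nodes. A pool node is \emph{new} if no earlier agent attracts it. We take the pool large enough that new nodes never run out. Write $H_m=1+\frac12+\dots+\frac1m$.

\begin{theorem}\label{thm:sym}
For all integers $q\ge13$ and $m\ge q^2+5$,
\[
\frac{m}{(1+5/q)\ln m+(1+1/q)(q^2+6)}\ \le\ \sPoA_{\mathrm{sym}}(m)\ \le\ 1+\frac m{H_m}.
\]
In particular, $\sPoA_{\mathrm{sym}}(400)>2$ and $\sPoA_{\mathrm{sym}}(m)=(1+o(1))m/\ln m$.
\end{theorem}

\begin{proof}
In a symmetric instance, all $g_r$ in Lemma~\ref{lem:dev} equal the same number $g$. Hence $\SW\ge gH_m$ and $\OPT\le\SW+mg$, which gives the upper bound.

For the lower bound, put $d=m$, $k=qd$ and $D=q^2+2$. Besides the pool there are $D$ disjoint \emph{seeds}, each a set of $2d$ unit-value nodes. The common strategy space contains
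\begin{itemize}
\item every set of $k$ pool nodes, and
\item every union of one seed and $k-d$ pool nodes.
\end{itemize}
A seed is \emph{unused} if no earlier agent has taken it. No topic gives more than $k+d$, and a topic without an unused seed gives at most $k$. We build three kinds of continuations, each enforced by the previous one.

\emph{Step 1: greedy play.}
After any history, let the remaining agents take an unused seed and $k-d$ new nodes as long as unused seeds exist, and $k$ new nodes afterwards. Each obtains the most that she possibly can, so this is an SPE outcome.

Suppose that the last mover took an unused seed $Z$, and that the remaining agents outnumber the remaining unused seeds. The first agent to find no unused seed may then take $Z$ and $k-d$ new nodes instead. She still obtains $k$, so this is also an SPE outcome. It holds the last mover to $k$.

\emph{Step 2: if $f\ge q^2$ unused seeds and at least $f+1$ agents remain, the last mover can be held to $3d$.}
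Let $X$ be the set of her pool nodes. Each of the next $f$ agents takes an unused seed, $d$ nodes of $X$ and $k-2d$ new nodes, and together they cover $X$ cyclically. Each later agent takes $k$ new nodes.

All these agents obtain at least $k$. A deviation without an unused seed gives at most $k$. Only the first $f$ agents can deviate to an unused seed. After such a deviation the remaining agents still outnumber the unused seeds, so Step 1 holds the deviator to $k$. By Lemma~\ref{lem:path} we have an SPE outcome. By~\eqref{eq:cover}, it gives the last mover at most $2d+k^2/(q^2d)=3d$.

\emph{Step 3: if at least $q^2+1$ unused seeds and exactly $p+D+1$ agents remain, where $p\ge1$, the last mover can be held to $(q+5)d/p$.}
Again let $X$ be the set of her pool nodes. Each of the next $p$ agents takes the last mover's seed (if she has one), $|X|-3d$ nodes of $X$ and $3d$ new nodes. Together they cover $X$ cyclically. The final $D+1$ agents play greedily.

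Each of the $p$ agents obtains at least $3d$. If one of them deviates, between $q^2$ and $D$ unused seeds remain, along with at least $D+1$ agents. Step 2 then holds her to $3d$, so we have an SPE outcome. By~\eqref{eq:cover}, the last mover obtains at most
\[
\frac dp\cdot\frac{q^2}{q-3}\quad\text{without a seed},\qquad
\frac dp\Big(\frac{(q-1)^2}{q-4}+2\Big)\quad\text{with a seed}.
\]
Both are at most $(q+5)d/p$ for $q\ge13$.

\emph{Step 4: an inefficient outcome.}
Fix a set $C$ of $k$ pool nodes, and choose all new nodes in this step outside $C$. For $p\ge2$, the agent with $p+D+1$ followers takes $x_p=\lceil(q+5)d/p\rceil\le k$ new nodes and $k-x_p$ nodes of $C$. The last $D+3$ agents play greedily.

The agent with parameter $p$ obtains at least $x_p$. Any deviation of hers leaves at least $D-1=q^2+1$ unused seeds, so Step 3 holds her to $x_p$. This is therefore an SPE outcome. Its welfare is at most
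\[
k+(q+5)d\ln m+m+(D+3)(k+d)=d\big[(q+5)\ln m+(q+1)(q^2+6)\big].
\]
Since $\OPT\ge mk=mqd$, the lower bound follows. For $q=13$ and $m=400$ its denominator is less than $197$. For large $m$ and $q=\lceil(\ln m)^{1/3}\rceil$, the denominator is $\ln m+O((\ln m)^{2/3})$. \qed
\end{proof}

When the strategy spaces may differ, the loss grows by a further logarithmic factor.

\begin{theorem}\label{thm:gen}
For every $m$ we have $\sPoA(m)\le(m+\ln m+7)/4$. Moreover, $\sPoA(m)=(1/4+o(1))m$.
\end{theorem}

\begin{proof}
\emph{Upper bound.}
Define $c_0=1$ and $c_r=c_{r-1}-c_{r-1}^2/4$. In the notation of Lemma~\ref{lem:dev}, the inequality $(g_r-c_{r-1}G_r/2)^2\ge0$ gives
\[
c_{r-1}G_{r-1}+g_r^2/G_r\ge c_rG_r .
\]
By induction, $\SW\ge\sum_rg_r^2/G_r\ge c_{m-1}G_{m-1}$. The numbers $d_r=4/c_r$ satisfy $d_0=4$ and $d_r=d_{r-1}+1+1/(d_{r-1}-1)$. Hence $d_r\ge r+4$, and in turn $d_{m-1}\le m+3+\ln m$. Therefore
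\[
\OPT/\SW\le1+d_{m-1}/4\le(m+\ln m+7)/4.
\]

\emph{Lower bound.}
Fix an integer $q\ge2$ and let $m$ be large. Put $b=4q$, $\theta=2q+5$ and $n=m-b$. All nodes have value $1$. The agents move in three groups.
\begin{itemize}
\item First come the \emph{ordinary} agents, labeled $n,n-1,\dots,b+1$ in the order of play. Agent $s$ may take any $qs$ pool nodes.
\item Next come $b$ \emph{holders}. Holder $i$ takes a set $Z_i$ of $2qb$ nodes together with any $qb$ pool nodes. The sets $Z_i$ are disjoint and lie outside the pool.
\item Last come $b$ \emph{monitors}. Monitor $i$ takes either $Z_i$ or a private set of $qb$ nodes.
\end{itemize}
A monitor obtains $qb$ in either case. Prescribe any choices to the holders, and let monitor $i$ take $Z_i$ exactly when holder $i$ disobeys. A holder obtains at least $2qb$ by obeying and at most $2qb$ otherwise. So once the ordinary agents have moved, any choices of the holders extend to an SPE outcome.

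We show by induction on $s$ that ordinary agent $s$ can be held to $\theta$ after every history ending with her move. Let $X$ be her topic. Each later ordinary agent $s'$ takes $\theta$ new nodes and $qs'-\theta$ nodes of $X$. Here $qs'-\theta\ge(q-1)s'$, because $\theta\le b+1\le s'$. Each holder takes $qb$ nodes of $X$, and all these agents together cover $X$ cyclically. Every later ordinary agent obtains at least $\theta$, so this is an SPE outcome by induction and Lemma~\ref{lem:path}. The runs have total length at least
\[
qb^2+(q-1)\sum_{b<s'<s}s'\ \ge\ \frac{(q-1)s(s-1)}2 .
\]
By~\eqref{eq:cover} and $s\ge4q+1$, agent $s$ obtains at most
\[
\frac{2q^2s}{(q-1)(s-1)}\le\frac{q(4q+1)}{2(q-1)}\le\theta .
\]
This completes the induction.

Now fix a set $C$ of $qn$ pool nodes, and choose new nodes outside $C$. Ordinary agent $s$ takes $x_s=\theta+1-\lfloor2qs/n\rfloor$ new nodes and $qs-x_s$ nodes of $C$, and these agents cover $C$ cyclically. The holders take new nodes. Every node of $C$ has load at most $(n+3)/2$. So for large $n$, agent $s$ obtains at least
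\[
x_s+\frac{2(qs-x_s)}{n+3}\ \ge\ x_s+\frac{2qs}n-\frac{6q+2\theta+2}{n+3}\ \ge\ \theta .
\]
By Lemma~\ref{lem:path} this is an SPE outcome. Its welfare is at most
\[
qn+\sum_{s=1}^n\Big(\theta+2-\frac{2qs}n\Big)+O_q(1)\le(2q+7)n+O_q(1),
\]
whereas $\OPT\ge qn^2/2-O_q(1)$. Thus $\liminf_{m\to\infty}\sPoA(m)/m\ge q/(4q+14)$. Letting $q\to\infty$ completes the proof. \qed
\end{proof}

\section{Conclusions and Future Work}\label{sec:end}

We have determined, up to a factor $1+o(1)$, the convergence threshold of the weighted static game and the sPoA of the unit-weight sequential game. For the existence of approximate equilibria our bounds do not meet:
\[
\Omega\big(\beta(w)^{1/4}\big)\le\aex(w)\le(1+o(1))\beta(w).
\]
Closing this gap is the main open problem. By Theorem~\ref{thm:cycle}, an asymptotically better upper bound cannot come from a function that increases along all improving moves.

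Our sequential lower bounds use very large strategy spaces and history-dependent tie-breaking, both of which the definition of the sPoA permits. It would be interesting to know the worst case for instances with few topics, and for instances with a unique SPE.

\end{document}
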